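\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2.}}

\title{Which Signs of Trust Are Robust?\\[0.3em]\large A Selection Theorem for Signaling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study signaling games in which an audience decides whether to trust a sender, and the gains from trust depend on the sender's type. Signaling costs and observation noise are arbitrary. An equilibrium outcome is robust if it survives every small invasion by committed outsiders, whatever the pattern of who meets whom. Generically, exactly one outcome is robust. It maximizes the payoff of trustworthy types minus that of scoundrels, each weighted by the audience's stake, and an arbitrarily small group can impose it on a suitably connected society. With three responses instead of two, there may be no robust outcome. In the economy of Anderlini, Samuelson and Terlizzese, the same principle gives the exact proportion of scoundrels above which trust is robust.

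\medskip\noindent\textsc{Keywords}: Trust, Signaling, Robustness, Contagion, Equilibrium Selection.

\noindent\textsc{JEL}: C72, C73, D82, D85.
\end{abstract}

\section{Introduction}

Trust rests on inference. ``There's no art to find the mind's construction in the face,'' says Duncan in \emph{Macbeth}, shortly before trusting the wrong man again. Character has to be read from conduct, and what conduct reveals depends on how everyone else behaves. Models of trust therefore tend to have many equilibria. This paper asks which of them can last.

Anderlini, Samuelson and Terlizzese (2024), henceforth AST, raise the question for an economy in which a cheater is stigmatized to the extent that she is thought to be a scoundrel. They show that an invasion of any given size destroys high trust if scoundrels are rare enough. Their agents mix at random, can only cheat or refrain from cheating, and face scoundrels who never disguise themselves. One would like to know which equilibrium is robust in a \emph{given} economy, when newcomers may cluster, when there are many ways to display good character, and when scoundrels can imitate them.

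We answer this question for a large class of signaling games. The class contains every finite game in which an audience either trusts a sender or does not, and each party's gain from trust depends on the sender's type. We need no single-crossing condition, no ordering of types or actions, and no restriction on how actions are observed. An outcome is \emph{robust} if every society with few enough outsiders has an equilibrium close to it, however its members are matched and whatever the outsiders do. This is the notion of Kajii and Morris (1997), with commitment types.

The answer turns on one number. Weight each type's payoff by her frequency and by the audience's stake in her, which is positive for trustworthy types and negative for scoundrels. We call the sum the \emph{premium} on trustworthiness. For almost all priors and costs there is exactly one robust outcome, and it is the equilibrium outcome with the highest premium.

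Two facts lie behind this. No small invasion can force the premium much below its maximum, on any network. And there is one sequence of networks, the same for every game, on which a vanishing group of outsiders forces \emph{every} equilibrium to approach the maximum. The second fact eliminates even strict equilibria in which all actions are used, on which restrictions on out-of-equilibrium beliefs have no bite.

The selected outcome responds to the prior. As scoundrels become more common, it sacrifices more of the payoff of the trustworthy in order to hold down the payoff of scoundrels. In AST's economy this produces a sharp threshold. Above it, an invasion of size $\eps$ causes cheating of order at most $\eps$, on every network and at every date. Below it, an arbitrarily small invasion can destroy trust.

Section \ref{model} sets out the model and relates it to earlier work. Section \ref{robust} contains the selection theorem (Proposition \ref{main}), its implications, and an example marking its limits. Section \ref{ast} derives the threshold for AST's economy, and Section \ref{discuss} discusses what remains open. Proofs not given in the text are in the Appendix.

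\section{The Model}\label{model}

\subsection{The Game}

A sender has a type $i$ from a finite set $I$, drawn with probability $p_i>0$. She chooses an action $m$ from a nonempty finite set $M_i$, at cost $c_i(m)\in\mathbb R$. An audience observes a signal $y$ from a finite set, whose distribution depends in an arbitrary way on $(i,m)$. It then chooses a response $a$ from a compact metric space. The sender receives $u_i(m,y,a)-c_i(m)$ and the audience receives $v_i(m,y,a)$, with $u_i$ and $v_i$ continuous in $a$.

Except in Section \ref{three}, we maintain:

\begin{assumption}\label{align}
For each type $i$ there is a number $\kappa_i\ne0$ such that $v_i-\kappa_iu_i$ does not depend on the response $a$.
\end{assumption}

We call $\kappa_i$ the audience's \emph{stake} in type $i$. A type is \emph{trustworthy} if $\kappa_i>0$ and a \emph{scoundrel} if $\kappa_i<0$. The audience would like to help the former and thwart the latter.

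A sender strategy $\sigma$ gives each type a lottery $\sigma_i$ over $M_i$. A \emph{plan} for the audience assigns a lottery over responses to each signal. Let $w_i(m)$ be the expectation of $u_i$ under the plan when type $i$ chooses $m$. By Assumption \ref{align}, a plan matters only through the vector $w=(w_i(m))_{i,m}$, and we identify the two. The set $\W$ of plans is compact and convex.

Equilibrium means Nash equilibrium. The \emph{outcome} of $(\sigma,w)$ is the vector
\[
o(\sigma,w)=\big(\sigma_i(m),\ \sigma_i(m)w_i(m)\big)_{i,m},
\]
which records what each type does and how she is treated when she does it.

\subsection{The Decision to Trust}

In the leading case the audience either trusts ($a=1$) or does not ($a=0$). Being trusted is worth $\alpha_i>0$ to type $i$, and trusting her is worth $d_i\neq0$ to the audience. Assumption \ref{align} then holds automatically, with $\kappa_i=d_i/\alpha_i$. An outcome is equivalent to a joint distribution of types, actions and responses.

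The audience may be an employer filling a post at a fixed wage, a voter deciding whether to keep an incumbent, or a firm deciding whether to stay out of a rival's market. The action may be schooling, a gift, the falsification of a test, or several of these at once. Hard evidence corresponds to action sets that differ across types.

\subsection{The Social Cost of Cheating}\label{stigma}

Assumption \ref{align} also accommodates the graded stigma of AST. There, a proportion $q$ of agents are scoundrels who always cheat, and the rest are ``responsives.'' If a proportion $s$ of responsives cheat, a cheater bears the social cost
\begin{equation}\label{f}
f(s)=\frac{\theta q}{q+(1-q)s},
\end{equation}
which is $\theta$ times the posterior probability that she is a scoundrel.

To generate this cost, let the audience respond to cheating with some $a\in[q,1]$. Give a cheating responsive $u=-\theta a$ and $\kappa=1$. Scoundrels make no choice, so we are free to give them $u=\theta(a-\ln a)$ and $\kappa=-1$. The audience then minimizes $(1-q)sa+q(a-\ln a)$, and the solution has $\theta a=f(s)$.

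\subsection{Societies and Outsiders}

A \emph{society} has finitely many \emph{neighborhoods} $j$ and finitely many audiences $k$. A sender from neighborhood $j$ meets audience $k$ with probability $\pi(j,k)$. The marginals $\mu_j$ and $\nu_k$ are positive, and we refer to them as weights. Types are drawn from $p$, independently of $(j,k)$. A sender knows her type and neighborhood, while an audience knows its own identity and the signal.

Each neighborhood has a strategy $\sigma^j$ and each audience a plan $w^k$. Senders in neighborhood $j$ thus face the average plan
\[
W^j=\sum_k\pi(k\mid j)\,w^k\in\W .
\]
Some neighborhoods and audiences are \emph{outsiders}, whose strategies or plans are fixed arbitrarily as part of the description of the society. The others are insiders. The \emph{size of the invasion} is the sum of the outsiders' weights. In an equilibrium of the society all insiders choose best responses. Its outcome is $\sum_{j,k}\pi(j,k)\,o(\sigma^j,w^k)$.

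\begin{definition}
An equilibrium outcome of the game is \emph{robust} if for every $\eta>0$ there is $\eps>0$ such that every society with an invasion of size at most $\eps$ has an equilibrium whose outcome is within $\eta$ of it.
\end{definition}

One can equally read $j$ and $k$ as the private information of two players with common prior $\pi$. Robustness then says that the prediction survives a small probability of commitment types, whatever the higher-order beliefs about them.

\subsection{Relation to the Literature}

The view of trust as a signaling problem is developed by Bacharach and Gambetta (2001). Selection in signaling games has mostly proceeded through strategic stability (Kohlberg and Mertens, 1986) and the related criteria of Cho and Kreps (1987) and Banks and Sobel (1987). These yield uniqueness under monotonicity and single-crossing conditions (Cho and Sobel, 1990), but not in general. Mailath, Okuno-Fujiwara and Postlewaite (1993) criticize their insensitivity to the prior. The learning model of Fudenberg and He (2026) generically retains every Mertens-stable outcome.

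The closest paper on signaling is Carlsson and Dasgupta (1997). They consider monotone games with two responses and an interval of actions, and show that vanishing observation noise often singles out one equilibrium. Neither small noise nor independent trembles can choose between strict equilibria in which every signal is observed. Our requirement can, and it includes trembles as a special case: take one insider and one outsider on each side, matched independently. A robust outcome therefore survives all small perturbations of the kind used by Kohlberg and Mertens.

In the literature following Kajii and Morris (1997), Ui (2001) shows that the unique maximizer of a potential is robust to commitment types. Morris and Ui (2005) generalize the potential. Oyama and Takahashi (2020) prove a converse for generic binary-action supermodular games. Morris and Ui (2025) give sufficient conditions when the underlying game has incomplete information, using a correlated solution concept. Our games are in general neither potential games nor supermodular. Scoundrels imitate an action that is trusted, the audience withdraws its trust, the scoundrels leave, and trust returns. To our knowledge, neither existence nor uniqueness of a robust outcome was known for them.

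Several ingredients are borrowed. Assumption \ref{align} is a version, with signaling costs added, of the semi-aligned preferences of Ben-Porath, Dekel and Lipman (2023); see also Vohra, Espinosa and Ray (2021). Those papers, like Glazer and Rubinstein (2004, 2006), ask when an audience gains nothing from commitment. The minimax argument in Lemma \ref{saddle} is related to that work, and is essentially the one von Stengel and Koller (1997) use for a team facing an adversary. Maximizing over the whole perturbed game is Ui's idea.

Contagion along a line goes back to Rubinstein (1989) and Morris (2000). Frankel, Morris and Pauzner (2003) connect it with potentials by translating strategies. These arguments rely on complementarities, which our Lemma \ref{ladderlemma} does without. Finally, the equal-area condition of Section \ref{ast} is a counterpart of the random-utility dominance of P\k{e}ski (2021) for coordination games on networks.

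\subsection{Preliminaries}

Let $U_i(w)=\max_{m\in M_i}[w_i(m)-c_i(m)]$ be type $i$'s payoff from best responding to $w$. The \emph{premium} of a plan is
\begin{equation}\label{premium}
\Phi(w)=\sum_ip_i\kappa_iU_i(w)=G(w)-B(w),
\end{equation}
where $G$ and $B$ are the sums of $p_i|\kappa_i|U_i$ over trustworthy types and scoundrels respectively. Both are convex, so $\Phi$ may have many local maxima. Let $\Phi^*$ be its global maximum on $\W$. An equilibrium $(\sigma,w)$, and its outcome, are \emph{maximal} if $\Phi(w)=\Phi^*$.

\begin{lemma}\label{exist}
Every plan that maximizes $\Phi$ is part of an equilibrium.
\end{lemma}

The maximal equilibria are thus those with the highest premium among all equilibria. For an arbitrary sender strategy we write
\[
\phi(\sigma,w)=\sum_ip_i\kappa_i\sum_m\sigma_i(m)\,[w_i(m)-c_i(m)].
\]
An audience facing $\sigma$ maximizes $\phi(\sigma,\cdot)$, and $\phi(\sigma,w)=\Phi(w)$ when $\sigma$ is a best response to $w$. Note that $\phi$ is not the audience's payoff: it also subtracts the signaling costs of trustworthy types and \emph{adds} those of scoundrels.

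Finally, let $D=\sum_ip_i|\kappa_i|D_i$, where $D_i$ is the difference between the largest and smallest values of $w_i(m)-c_i(m)$ over $m\in M_i$ and $w\in\W$. All values of $\phi$ and $\Phi$ lie in one interval of length $D$.

\section{Robustness to Invasion}\label{robust}

\subsection{Which Equilibrium Survives?}

Our main result, proved in Section \ref{pmain}, is the following.

\begin{proposition}\label{main}
\emph{[\ref{main}.1]} Every robust outcome is maximal.

\emph{[\ref{main}.2]} If there is only one maximal outcome, then it is robust. Moreover, there is a sequence of societies with vanishing invasions along which all equilibrium outcomes converge to it.

\emph{[\ref{main}.3]} Fix everything except the prior $p$ and the costs $c$. For Lebesgue-almost all $(p,c)$ there is only one maximal outcome, and hence exactly one robust outcome.
\end{proposition}

The argument uses a single statistic, the \emph{shortfall} of an equilibrium of a society:
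\[
\Gamma=\sum_j\mu_j\,[\Phi^*-\Phi(W^j)].
\]
Every term is nonnegative. A small shortfall therefore means that nearly every neighborhood faces a plan with nearly the highest premium.

\subsection{The Resistance of the Maximal Equilibrium}

Section \ref{presist} proves:

\begin{proposition}\label{resist}
Every society with an invasion of size $\eps$ has an equilibrium with $\Gamma\le2D\eps$.
\end{proposition}

The bound does not depend on the size or shape of the network. To see why it holds, choose the plans of all insider audiences to maximize the average premium. Trustworthy senders and audiences both try to raise $\phi$, while scoundrels try to lower it. The maximizer is thus a maxmin strategy for a team facing a single adversary, and the minimax theorem supplies behavior for the scoundrels that makes it an equilibrium. The team can always use a maximal plan at every insider audience, and so loses no more than the direct effect of the outsiders.

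One might expect the team to do better by using the network to agree on local passwords. It cannot, because the scoundrels of a neighborhood know whatever its trustworthy residents know.

\subsection{The Fragility of Every Other Equilibrium}\label{fragile}

For an integer $n\ge2$, let $h=n^2$ and $N=n^3$. The \emph{ladder} $L_n$ has neighborhoods $j=1,\dots,N$, with linearly declining weights
\[
\mu_j=\frac{2(N+1-j)}{N(N+1)}\le\frac2N .
\]
A sender from $j$ meets audience $k=j-z-z'$, where $z$ and $z'$ are independent and uniform on $\{0,\dots,h-1\}$. The only outsiders are the audiences $k\le0$. They are met only by neighborhoods $j\le2h$, so their total weight is at most $4/n$. Section \ref{pspread} proves:

\begin{proposition}\label{spread}
If the outsiders in $L_n$ all use the same maximizer of $\Phi$, then every equilibrium has $\Gamma\le6D/n$.
\end{proposition}

The usual contagion argument determines behavior one rung at a time. That is not available here, since best responses are not monotone and behavior may oscillate along the ladder. We use only the fact that no audience gains by copying the audience just before it. If all of them did so, neighborhood $j$ would face $W^{j-1}$ instead of $W^j$. Because each neighborhood averages over many audiences, an envelope argument shows that the effect on the audiences' payoff is close to the effect on the average premium. Hence, on average, the premium does not fall as one moves along the ladder. It starts at $\Phi^*$ and can never exceed $\Phi^*$, so it must stay close to $\Phi^*$ nearly everywhere.

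\subsection{What Do Scoundrels Do?}

Fix the relative frequencies of types within each of the two classes, and let $q\in(0,1)$ be the total proportion of scoundrels. Let $\bar G=G/(1-q)$ and $\bar B=B/q$ be the stake-weighted average payoffs of the two classes.

\begin{corollary}
Across values of $q$ at which a robust outcome exists, $\bar G$ and $\bar B$ at that outcome are both weakly decreasing in $q$.
\end{corollary}

\begin{proof}
A robust outcome maximizes $\bar G-\rho\bar B$, where $\rho=q/(1-q)$. For $\rho'>\rho$, the two optimality conditions give $\rho'(\bar B'-\bar B)\le\bar G'-\bar G\le\rho(\bar B'-\bar B)$. Hence $\bar B'\le\bar B$, and then $\bar G'\le\bar G$.
\end{proof}

For an illustration, let there be two types, each of whom gains 1 from being trusted. Trusting yields the audience $1$ from the trustworthy type and $-1$ from the scoundrel, and $q<1/2$. The action is an observed gesture $m$ from a finite subset of $[0,1)$ containing 0. It costs the trustworthy type $m^2/2$ and the scoundrel $m$. Pooling on any $m$ is an equilibrium. All these equilibria satisfy the D1 criterion, since nobody can gain from a larger gesture and the scoundrel saves more by making a smaller one.

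Take any plan. Let $m$ be a best response of the trustworthy type and $x$ the probability of trust after $m$. The scoundrel can secure $x-m$, so
\[
\Phi(w)\le(1-q)(x-m^2/2)-q(x-m)\le(1-q)(1-m^2/2)-q(1-m).
\]
The right side is the premium from pooling on $m$. It is largest at the gesture nearest to $q/(1-q)$, which we suppose unique. In a maximal equilibrium the trustworthy type makes this gesture and is trusted, and the scoundrel imitates her, since any other action would expose her. The robust gesture thus tracks the odds of meeting a scoundrel, and vanishes as scoundrels do.\footnote{This example is of the monotone kind studied by Carlsson and Dasgupta (1997). We use it only to show how the premium is computed.}

Suppose instead that actions are costless and $v_i=\kappa_iu_i$, as in the evidence games of Glazer and Rubinstein (2006). Then $\Phi^*$ is the payoff the audience could obtain by committing to a plan. It is known that some equilibrium attains this payoff. Propositions \ref{resist} and \ref{spread} give a reason to expect it. Every society has an equilibrium in which the audiences' average payoff is within $3D\eps$ of $\Phi^*$, and on long ladders all equilibria come close to it.

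\subsection{Three Responses}\label{three}

Assumption \ref{align} cannot simply be dropped, even for the most familiar payoffs. Section \ref{pthree} proves:

\begin{proposition}\label{none}
There is a game with two observed actions, responses $a\in\{0,1,2\}$, and payoffs $u_i=a$ and $v_i=-(a-\omega_i)^2$ for some numbers $\omega_i$, that has no robust outcome.
\end{proposition}

With three responses, the audience can weight types in one way when deciding whether to punish and in another when deciding whether to reward. Honesty can then spread by recruiting types in one order, and cheating by recruiting them in the opposite order. The inequalities in the proof are strict, so the conclusion persists for nearby priors and payoffs.

\section{How Many Scoundrels Are Enough?}\label{ast}

\subsection{The Threshold}

We return to AST's economy. A proposer offers $x$, and a responsive cheats if $x$ exceeds the sum of the expected social cost $F$ and a private cost that is uniform on $[0,1]$. AST show that the proposer offers $\max\{F,(1+F)/2\}$, so that the proportion of responsives who cheat is
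\[
\beta(F)=\max\{0,(1-F)/2\}.
\]
Equilibria solve $s=\beta(f(s))$, with $f$ given by \eqref{f}. As in their paper, let $\theta>1$ and
\[
0<q<\hat q(\theta)=\frac{4\theta-1-4\sqrt{\theta(\theta-1)}}{1+8\theta}<\frac13 .
\]
There are then three equilibria (their Proposition 2): a good one $s=0$, an unstable one $s_u>0$, and a bad one $s_b>s_u$. The last two are the roots of $1-2s=f(s)$,
\begin{equation}\label{roots}
s_b,\ s_u=\frac{1-3q\pm\sqrt{(1+q)^2-8\theta q(1-q)}}{4(1-q)} .
\end{equation}

This economy has a proposer and a continuum of types, so it is not literally an instance of Proposition \ref{main}. The same method applies, however, and here it gives a dynamic result. The role of the premium is played by
\begin{equation}\label{P}
P(s)=\int_0^s[1-2z-f(z)]\,dz=s(1-s)-\frac{\theta q}{1-q}\,\ln\frac{q+(1-q)s}{q}.
\end{equation}

\begin{lemma}\label{threshold}
There is a unique $q^*(\theta)\in(0,\hat q(\theta))$ at which $P(s_b)=0$. The unique maximizer of $P$ on $[0,1]$ is $s_b$ if $q<q^*$ and $0$ if $q>q^*$. As $\theta\to\infty$,
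\[
4\theta q^*\ln(1/q^*)\to1\qquad\text{and}\qquad q^*/\hat q\to0 .
\]
\end{lemma}

\subsection{Breaking and Rebuilding Trust}

Place the economy in a society $\pi$. Audience $k$ perceives a rate of cheating $r_k\in[0,1]$ and imposes the social cost $f(r_k)$. Proposers and receivers in neighborhood $j$ respond to the social cost they expect there. Perceptions move toward experience at speed $\delta>0$:
\begin{equation}\label{dyn}
s_j=\beta\Big(\sum_k\pi(k\mid j)f(r_k)\Big),\qquad S_k=\sum_j\pi(j\mid k)s_j,\qquad\dot r_k=\delta(S_k-r_k).
\end{equation}
With one neighborhood and one audience, this is the adjustment process of AST's Section 3. As in their paper, nobody is now committed. Outsiders differ only in their initial perceptions, and they adapt like everyone else. Section \ref{pdyn} proves:

\begin{proposition}\label{dynamic}
Let $q\ne q^*$. Set $s^\circ=0$ if $q>q^*$, and $s^\circ=s_b$ if $q<q^*$.

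\emph{[\ref{dynamic}.1]} In any society, if audiences of total weight at least $1-\eps$ initially perceive $s^\circ$, then at every date $t$
\[
\sum_j\mu_j\,[P(s^\circ)-P(s_j(t))]\le\theta\eps .
\]
In particular, if $q>q^*$ then $\sum_j\mu_js_j(t)\le K\eps$, where $K$ depends only on $\theta$ and $q$.

\emph{[\ref{dynamic}.2]} For every $\eps>0$ there is a society in which audiences of total weight at most $\eps$ initially perceive $s^\circ$, all others initially perceive the other element of $\{0,s_b\}$, and
\[
\limsup_{t\to\infty}\sum_j\mu_j\,|s_j(t)-s^\circ|\le\eps .
\]
\end{proposition}

Above $q^*$, no small group can destroy trust, and a well-placed small group can rebuild it. Below $q^*$ the reverse holds. AST's Proposition 4 fixes the size of the invasion and then makes scoundrels rare. Here one value of $q$ below the threshold serves for invasions of every size.

For $\theta=2$ we have $q^*\approx0.055$ and $\hat q\approx0.079$. The two economies in AST's final figure, with $q=0.05$ and $q=0.0634$, both succumb to the sizable invasions simulated there. Yet they lie on opposite sides of the threshold. Lemma \ref{threshold} also shows that, when stigma is strong, making trust robust takes a vanishing fraction of the scoundrels needed to make it the only equilibrium.

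\section{Discussion}\label{discuss}

A norm is robust when it maximizes the advantage of being trustworthy over being a scoundrel. This need not make it efficient. The premium counts costs borne by scoundrels as gains, and so it can favor gestures that everyone makes and that reveal nothing.

The premium also explains why trust needs scoundrels. In AST's economy the good equilibrium asks responsives to forgo the gains from cheating, which lowers the premium. It also exposes scoundrels, which raises the premium by an amount of order $\theta q\ln(1/q)$. When scoundrels are too rare, exposing them is not worth the restraint.

The results have limits. First, outsiders in Section \ref{robust} are committed. Hoshino and Ui (2026) show that outsiders with arbitrary payoffs can upset even the unique maximizer of a three-player potential game. Statement [\ref{main}.1] carries over to that more demanding notion, but we do not claim that [\ref{main}.2] does. Second, neighborhoods carry no information about types. Third, in Section \ref{ast} a proposer and a receiver who meet expect the same social cost, whereas AST's invasion model also lets them disagree.

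Finally, Assumption \ref{align} generally fails when strategic types of different worth are paid their expected worth, as in Spence's (1973) competitive labor market. Proposition \ref{none} shows that there is no general existence theorem for graded responses. Whether the least-cost separating outcome of Spence's model is robust remains open.

\appendix
\setcounter{lemma}{0}\renewcommand{\thelemma}{A.\arabic{lemma}}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\section{Appendix}

\subsection{Proofs of Lemma \ref{exist} and Proposition \ref{resist}}\label{presist}

Fix a society. For a profile $\mathbf w$ of plans of the insider audiences, let
\[
\Psi(\mathbf w)=\sum_{j\text{ insider}}\mu_j\Phi(W^j)+\sum_{j\text{ outsider}}\mu_j\phi(\sigma^j,W^j).
\]
This is a continuous function on a compact set.

\begin{lemma}\label{saddle}
Let $\hat{\mathbf w}$ maximize $\Psi$, and fix any best responses to $\hat{\mathbf w}$ for the trustworthy types in insider neighborhoods. There are strategies for the scoundrels in those neighborhoods that complete an equilibrium.
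\end{lemma}

\begin{proof}
Let $\xi$ denote the strategies of these scoundrels. Holding all other senders fixed, put
\[
L(\mathbf w,\xi)=\sum_{j,k}\pi(j,k)\phi(\sigma^j,w^k)=\sum_j\mu_j\phi(\sigma^j,W^j).
\]
This function is affine in each argument, and both arguments range over compact convex sets. Scoundrels' payoffs enter with strictly negative weights. Hence $\xi$ minimizes $L(\mathbf w,\cdot)$ if and only if it consists of best responses to $\mathbf w$.

The fixed strategies give trustworthy types at most their best-response payoffs, and exactly those payoffs at $\hat{\mathbf w}$. Therefore, for every $\mathbf w$,
\[
\min_\xi L(\mathbf w,\xi)\le\Psi(\mathbf w)\le\Psi(\hat{\mathbf w})=\min_\xi L(\hat{\mathbf w},\xi).
\]
So $\hat{\mathbf w}$ is a maxmin strategy. By the minimax theorem there is $\hat\xi$ such that $(\hat{\mathbf w},\hat\xi)$ is a saddle point of $L$. The scoundrels are then best responding. Since $L(\cdot,\hat\xi)$ is additively separable across audiences, each insider $k$ maximizes $\sum_j\pi(j,k)\phi(\sigma^j,\cdot)$. By Assumption \ref{align}, it too is best responding.
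\end{proof}

Lemma \ref{exist} is the case of one neighborhood, one audience and no outsiders.

For Proposition \ref{resist}, let $\eps_J$ and $\eps_K$ be the weights of outsider neighborhoods and outsider audiences. For every $\mathbf w$,
\begin{equation}\label{close}
\Big|\Psi(\mathbf w)-\sum_j\mu_j\Phi(W^j)\Big|\le D\eps_J .
\end{equation}
Suppose all insider audiences use one maximizer $w^*$ of $\Phi$. Let $\lambda_j$ be the probability that a sender from $j$ meets an outsider audience. Then $|U_i(W^j)-U_i(w^*)|\le\lambda_jD_i$, so $\Phi(W^j)\ge\Phi^*-\lambda_jD$. Since $\sum_j\mu_j\lambda_j=\eps_K$, inequality \eqref{close} gives $\max\Psi\ge\Phi^*-D\eps_K-D\eps_J$. Applying \eqref{close} again at $\hat{\mathbf w}$, the equilibrium of Lemma \ref{saddle} has $\Gamma\le D\eps_K+2D\eps_J\le2D\eps$.\qed

\subsection{Proof of Proposition \ref{spread}}\label{pspread}

We prove a more general statement, which is used again in Section \ref{pdyn}.

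\begin{lemma}\label{ladderlemma}
Let $\W\subset\mathbb R^d$ be compact and convex. Let $G$ and $B$ be pointwise maxima of families of affine functions, none of which varies by more than $D$ on $\W$. Let $\Phi=G-B$ have maximum $\Phi^*$. Give each audience in $L_n$ a point $w^k\in\W$, with $w^k=w^\circ$ for $k\le0$. Let $g^j$ and $b^j$ be the slopes of members of the two families that attain $G(W^j)$ and $B(W^j)$. Suppose that for each $k\ge1$,
\begin{equation}\label{opt}
w^k\ \text{ maximizes }\ \sum_j\pi(j,k)\,(g^j-b^j)\cdot w\ \text{ over }w\in\W .
\end{equation}
Then
\[
\sum_j\mu_j[\Phi^*-\Phi(W^j)]\le2[\Phi^*-\Phi(w^\circ)]+\frac{6D}{n}.
\]
\end{lemma}

\begin{proof}
Set $w^k=w^\circ$ for all integers $k\le0$ and for $k=N+1$. Define $W^j=\mathbb E\,w^{j-z-z'}$ for $j=0,\dots,N+1$, so that $W^0=w^\circ$. Write $\Delta^j=W^j-W^{j-1}$, $G_j=G(W^j)$ and $B_j=B(W^j)$.

\step{1}{Average plans change smoothly} Summing over $z'$, and then over $z$, gives
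\begin{align*}
\Delta^j&=\frac1h\,\mathbb E\,[w^{j-z}-w^{j-z-h}],\\
\Delta^{j+1}-\Delta^j&=\frac1{h^2}\big[(w^{j+1}-w^{j+1-h})-(w^{j+1-h}-w^{j+1-2h})\big].
\end{align*}
Hence the slope $\ell$ of any member of either family satisfies
\begin{equation}\label{smooth}
|\ell\cdot\Delta^j|\le\frac Dh,\qquad|\ell\cdot(\Delta^{j+1}-\Delta^j)|\le\frac{2D}{h^2}.
\end{equation}
The first bound implies $|G_{j+1}-G_j|\le D/h$.

\step{2}{No audience copies its predecessor} For every $k$,
\[
\sum_j\pi(j,k)(g^j-b^j)\cdot(w^k-w^{k-1})\ge0 .
\]
This follows from \eqref{opt} when $k\ge1$, and from $w^k=w^{k-1}$ when $k\le0$. Summing over $k$,
\begin{equation}\label{shift}
\sum_{j=1}^N(N+1-j)\,(g^j-b^j)\cdot\Delta^j\ge0 .
\end{equation}

\step{3}{Passing from slopes to the premium} Since $g^j$ and $b^j$ are subgradients at $W^j$,
\[
g^j\cdot\Delta^{j+1}\le G_{j+1}-G_j\qquad\text{and}\qquad b^j\cdot\Delta^j\ge B_j-B_{j-1}.
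\]
Let $H_j=G_{j+1}-B_j$. Using \eqref{smooth} to replace $\Delta^{j+1}$ by $\Delta^j$ in the first inequality,
\[
(g^j-b^j)\cdot\Delta^j\le H_j-H_{j-1}+\frac{2D}{h^2}.
\]
Substituting in \eqref{shift} and summing by parts,
\[
0\le\sum_{j=1}^N(H_j-H_0)+\frac{N(N+1)D}{h^2}.
\]

\step{4}{Collecting terms} By Step 1, $H_j$ is within $D/h$ of $\Phi(W^j)$ for $j=0,\dots,N$. Since $h=n^2$, $N=n^3$ and $n\ge2$,
\[
\frac1N\sum_{j=1}^N[\Phi(w^\circ)-\Phi(W^j)]\le\frac{2D}h+\frac{(N+1)D}{h^2}\le\frac{3D}n .
\]
Add $\Phi^*-\Phi(w^\circ)$ to both sides. The terms $\Phi^*-\Phi(W^j)$ are nonnegative and $\mu_j\le2/N$, which gives the result.
\end{proof}

For Proposition \ref{spread}, take $G$ and $B$ from \eqref{premium}. They are maxima of affine functions indexed by the strategies of trustworthy types and of scoundrels. In an equilibrium, $\sigma^j$ attains both maxima at $W^j$, and $g^j-b^j$ is the slope of $\phi(\sigma^j,\cdot)$. Condition \eqref{opt} is then the audiences' equilibrium condition, and $\Phi(w^\circ)=\Phi^*$.\qed

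\subsection{Proof of Proposition \ref{main}}\label{pmain}

\step{1}{Robust outcomes are maximal} The value $\phi(\sigma,w)$ is a linear function of the outcome $o(\sigma,w)$. At the outcome of an equilibrium of the ladder in Proposition \ref{spread}, this linear function equals $\sum_j\mu_j\Phi(W^j)\ge\Phi^*-6D/n$. A robust outcome is a limit of such outcomes as $n\to\infty$. Its premium is therefore $\Phi^*$, which proves [\ref{main}.1].

\step{2}{A small shortfall determines the outcome} Suppose there is a single maximal outcome, with sender payoffs $U^*=(U_i^*)$. Take any sequence of societies and equilibria along which both the size $\eps$ of the invasion and the shortfall $\Gamma$ vanish. We show that the outcomes converge to the maximal one. With Propositions \ref{resist} and \ref{spread}, this proves [\ref{main}.2].

By Lemma \ref{saddle}, any maximizer of $\Phi$, together with any best responses of the trustworthy types, is part of a maximal equilibrium. Hence every maximizer gives the payoffs $U^*$. Also, each trustworthy type $i$ has a unique best response $m_i^*$, which is the same at every maximizer.

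By compactness, for each $\eta>0$ there is $\gamma>0$ with the following property. If $\Phi(w)>\Phi^*-\gamma$, then $U(w)$ is within $\eta$ of $U^*$ and each $m_i^*$ is the unique best response to $w$. The neighborhoods with $\Phi(W^j)\le\Phi^*-\gamma$ have weight at most $\Gamma/\gamma$, which vanishes.

Pass to any subsequence along which $\bar\sigma=\sum_j\mu_j\sigma^j$ converges, say to $\sigma$. Each trustworthy type plays $m_i^*$ under $\sigma$. In insider neighborhoods,
\[
\sigma^j_i(m)W^j_i(m)=\sigma_i^j(m)[U_i(W^j)+c_i(m)].
\]
The outcomes therefore converge to
\begin{equation}\label{limit}
\big(\sigma_i(m),\ \sigma_i(m)[U_i^*+c_i(m)]\big)_{i,m}.
\end{equation}

It remains to pin down the scoundrels. No insider audience gains by switching to a given plan $w$, so
\[
\phi(\bar\sigma,w)\le\sum_j\mu_j\phi(\sigma^j,W^j)+D\eps_K\le\Phi^*+D\eps .
\]
Thus $\phi(\sigma,w)\le\Phi^*$ for all $w\in\W$. Let $w^*$ maximize $\Phi$. Trustworthy types best respond to $w^*$ under $\sigma$, and any failure of a scoundrel to do so strictly raises $\phi$. Hence $\phi(\sigma,w^*)\ge\Phi^*$, with equality only if the scoundrels best respond. It follows that they do, and that $w^*$ maximizes $\phi(\sigma,\cdot)$. So $(\sigma,w^*)$ is a maximal equilibrium, and \eqref{limit} is its outcome.

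\step{3}{Maximal payoffs are generically unique} Fix $c$. Maximal payoff vectors maximize the linear function with coefficients $(p_i\kappa_i)_i$ over the compact set $U(\W)$. Each is a subgradient, at those coefficients, of the support function of $U(\W)$. That function is convex, and so differentiable almost everywhere. Since $\kappa_i\ne0$ and rescaling $p$ leaves the maximizers unchanged, the maximal payoff vector is unique for almost every prior.

\step{4}{Maximal strategies are generically unique} Fix $p$. Write $x$ for a pure strategy profile of the trustworthy types and $\xi$ for a mixed profile of the scoundrels. Write $c^+$ and $c^-$ for the costs of the two classes. Using the minimax theorem, define
\[
Q_x=\max_w\min_\xi\phi((x,\xi),w)=\min_\xi\max_w\phi((x,\xi),w).
\]
Then $\Phi^*=\max_xQ_x$, and
\[
Q_x=E_x(c^-)-\sum_{i:\kappa_i>0}p_i\kappa_ic_i(x_i),
\]
where $E_x$ is a minimum over $\xi$ of affine functions of $c^-$ with slopes $(p_i|\kappa_i|\xi_i(m))_{i,m}$. Each $E_x$ is concave. For almost all $c^-$, all of them are differentiable, and the minimizing $\xi$ is then unique for each $x$. Given $c^-$, a tie $Q_x=Q_{x'}$ with $x\neq x'$ confines $c^+$ to a hyperplane. So for almost all $c$ there is a unique maximizer $x^*$ of $Q_x$, with a unique associated minimizer $\xi^*$.

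For such $c$, let $(\sigma,w)$ be a maximal equilibrium. Any $x$ in the support of the trustworthy types' strategies has $Q_x\ge\min_\xi\phi((x,\xi),w)=\Phi(w)=\Phi^*$, so $x=x^*$. Since $w$ is a best response, $\max_{w'}\phi(\sigma,w')=\Phi^*=Q_{x^*}$, so the scoundrels play $\xi^*$.

An equilibrium outcome is determined by the sender's strategy and payoffs, as in \eqref{limit}. The set of $(p,c)$ at which two maximal equilibria have strategies (or payoffs) at least a given distance apart is closed. The exceptional sets in Steps 3 and 4 are therefore measurable, and Fubini's theorem gives [\ref{main}.3].\qed

\subsection{Proof of Proposition \ref{none}}\label{pthree}

The actions are honesty and cheating. There are four types, and all costs not listed are zero.
\begin{center}
\begin{tabular}{c|cccc}
$\omega_i$&$0$&$1$&$3/2$&$2$\\\hline
$24p_i$&$11$&$1$&$10$&$2$\\
&must cheat&must be honest&honesty costs $1.3$&honesty costs $0.7$
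\end{tabular}
\end{center}
The audience gains $2\omega_i-1$ by raising $a$ from 0 to 1, and $2\omega_i-3$ by raising it from 1 to 2. Let $X$ and $Y$ be the rates of honesty that an audience faces among types $2$ and $3/2$ respectively. After honesty it chooses 1 or 2, and its gain from choosing 2 has the sign of $2X-1$. After cheating it chooses 0 or 1, and its gain from choosing 1 has the sign of
\begin{equation}\label{punish}
6(1-X)+20(1-Y)-11 .
\end{equation}
Let $R_k\in[0,2]$ be the difference between audience $k$'s expected responses to honesty and to cheating.

Take equally weighted neighborhoods $j=1,\dots,N$. Neighborhood $j$ meets audience $j$ with probability $0.6$ and audience $j-1$ with probability $0.4$. Thus at least $0.6$ of the senders seen by audience $j\ge1$ come from neighborhood $j$. Audience 0, of weight $0.4/N$, is the only outsider. Consider any equilibrium.

Suppose $R_{j-1}=2$. Type 2 in neighborhood $j$ gains at least $0.8>0.7$ from honesty, and so is honest. Audience $j$ then has $X\ge0.6$ and responds to honesty with 2, so $R_j\ge1$. Type $3/2$ now gains at least $1.4>1.3$, and is honest too. Hence $Y\ge0.6$, expression \eqref{punish} is at most $-0.6$, and $R_j=2$.

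Suppose instead $R_{j-1}=0$. Type $3/2$ in neighborhood $j$ gains at most $1.2<1.3$, and so cheats. Audience $j$ has $Y\le0.4$, so \eqref{punish} is at least 1 and $R_j\le1$. Type 2 now gains at most $0.6<0.7$, and cheats too. Hence $X\le0.4$ and $R_j=0$.

By induction, both types are honest everywhere if the outsider has $R_0=2$, and both cheat everywhere if it has $R_0=0$. No outcome is close to both, and $N$ is arbitrary.\qed

\subsection{Proof of Lemma \ref{threshold}}

The derivative $P'(s)=1-2s-f(s)$ is positive on $(s_u,s_b)$ and negative outside $[s_u,s_b]$. So $P$ is maximized at $0$ or $s_b$, and $P(0)=0$. Since $P'(s_b)=0$, and $f(z)$ is strictly increasing in $q$ for $z>0$, the value $P(s_b)$ is continuous and strictly decreasing in $q$. As $q\to0$, \eqref{roots} and \eqref{P} give $P(s_b)\to1/4$. As $q\to\hat q$, the two roots merge at a positive number, so $P(s_b)$ has a negative limit. This gives $q^*$.

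As $\theta\to\infty$, expanding the square root in $\hat q$ shows that $8\theta\hat q\to1$, and hence $q^*\to0$. At $q=q^*$,
\[
s_b(1-s_b)=\frac{\theta q^*}{1-q^*}\,\ln\frac{q^*+(1-q^*)s_b}{q^*}.
\]
By \eqref{roots}, $s_b$ stays away from zero, so the logarithm is asymptotic to $\ln(1/q^*)$. Thus $\theta q^*\to0$, which gives $q^*/\hat q\to0$ and, by \eqref{roots}, $s_b\to1/2$. The left side therefore tends to $1/4$.\qed

\subsection{Proof of Proposition \ref{dynamic}}\label{pdyn}

\step{1}{The premium} Let $C(r)=\int_0^rf(z)\,dz-rf(r)$ and $w(r)=(f(r),C(r))$. Up to a constant, $(1-q)C$ is $q$ times the scoundrel's payoff in Section \ref{stigma}. Let $\W\subset\mathbb R^2$ be the convex hull of $w([0,1])$. For $s\in[0,1]$ and $w=(w_1,w_2)\in\W$, put
\[
\phi(s,w)=s(1-s)-sw_1-w_2,\qquad\Phi(w)=\max_s\phi(s,w)=\beta(w_1)^2-w_2 .
\]
The maximum is attained at $s=\beta(w_1)$, and $\Phi$ is continuously differentiable with gradient $(-\beta(w_1),-1)$. Since $f$ is decreasing with values in $[0,\theta]$,
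\begin{equation}\label{bregman}
P(s)-\phi(s,w(r))=\int_s^r[f(z)-f(r)]\,dz\in[0,\theta].
\end{equation}
Hence $\phi(s,\cdot)$ varies by at most $\theta$ on $\W$ and is maximized at $w(s)$, where it equals $P(s)$. Let $W^j=\sum_k\pi(k\mid j)w(r_k)$. With $s_j$ as in \eqref{dyn}, we obtain
\begin{equation}\label{facts}
\Phi^*=P(s^\circ),\qquad\Phi(w(r))\ge P(r),\qquad\Phi(W^j)=\phi(s_j,W^j)\le P(s_j).
\end{equation}

\step{2}{Proof of \emph{[\ref{dynamic}.1]}} Let $\Psi(t)=\sum_j\mu_j\Phi(W^j(t))$. Since $C'(r)=-rf'(r)$,
\[
\dot\Psi=\sum_k\nu_k\,|f'(r_k)|\,(S_k-r_k)\,\dot r_k\ge0 .
\]
Using \eqref{facts} and then \eqref{bregman},
\[
\sum_j\mu_jP(s_j(t))\ge\Psi(t)\ge\Psi(0)\ge\sum_k\nu_k\,\phi\big(s^\circ,w(r_k(0))\big)\ge P(s^\circ)-\theta\eps .
\]
If $q>q^*$, then $P<0$ on $(0,1]$ and $P'(0)=1-\theta<0$. We can therefore take $K=\theta\sup_{0<s\le1}s/|P(s)|$, which is finite.

\step{3}{A society for \emph{[\ref{dynamic}.2]}} Because $s^\circ$ is the unique maximizer of $P$, there is $\gamma>0$ such that, for any weights and any $s_j\in[0,1]$,
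\begin{equation}\label{gap}
\sum_j\mu_j[P(s^\circ)-P(s_j)]\le\gamma\quad\Longrightarrow\quad\sum_j\mu_j|s_j-s^\circ|\le\eps/2 .
\end{equation}
Choose $r^\circ$ strictly between $s_u$ and $s^\circ$ with $P(s^\circ)-P(r^\circ)\le\gamma/4$. For $r>0$, the difference $\beta(f(r))-r$ has the sign of $P'(r)$. So $\beta(f(r^\circ))$ lies strictly on the same side of $r^\circ$ as $s^\circ$ does. Choose $\Lambda$ large enough that
\begin{equation}\label{anchor}
\frac{\Lambda\beta(f(r^\circ))+s}{\Lambda+1}\quad\text{also lies on that side of $r^\circ$, for every }s\in[0,1].
\end{equation}
Finally, choose $n\ge2$ with $6\theta/n\le\gamma/2$ and $4(1+\Lambda)/n\le\eps/2$.

Take the matching probabilities of $L_n$. Add a home neighborhood for the outsiders, which meets each audience $k\le0$ with mass $\Lambda\nu_k$, and renormalize. The audiences $k\le0$ have total weight at most $\eps/2$, as does the home neighborhood. Conditional probabilities are unchanged for ladder neighborhoods and for audiences $k\ge1$. Let the audiences $k\le0$ start at $s^\circ$, and the rest at the other element of $\{0,s_b\}$.

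\step{4}{Comparison with committed outsiders} Suppose $s^\circ=s_b$. The case $s^\circ=0$ is the same, with all comparisons of perceptions and cheating rates reversed.

The system \eqref{dyn} is Lipschitz and leaves the unit cube invariant. It is also cooperative: $\dot r_k$ is nondecreasing in every other perception. We use two standard facts about such systems (Smith, 1995, Chapter 3). A subsolution that starts below a solution remains below it. A solution with nonnegative initial velocity is nondecreasing, and so converges to a rest point.

Let $\tilde r(t)$ hold $\tilde r_k=r^\circ$ fixed for $k\le0$, while the coordinates $k\ge1$ follow \eqref{dyn} from their given initial values. Let $\tilde s_j(t)$ be the associated cheating rates. By \eqref{anchor}, $\tilde r$ is a subsolution of the full system, and it starts below $r(0)$. The constant profile $s_b$ is a solution that starts above $r(0)$. Therefore
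\begin{equation}\label{sandwich}
\tilde s_j(t)\le s_j(t)\le s^\circ\qquad\text{for all $j$ and $t$.}
\end{equation}

The free coordinates of $\tilde r$ form a cooperative system with nonnegative initial velocity, so they converge to a point at which $\tilde r_k=S_k$ for all $k\ge1$. There, by Step 1, $w(\tilde r_k)$ maximizes $\phi(S_k,\cdot)$, whose slope is $\sum_j\pi(j\mid k)(-\tilde s_j,-1)$. Lemma \ref{ladderlemma} applies with $G=\Phi$, $B=0$, $D=\theta$ and $w^\circ=w(r^\circ)$. Together with \eqref{facts} it gives, at the limit and with the weights of $L_n$,
\[
\sum_{j=1}^N\mu_j[P(s^\circ)-P(\tilde s_j)]\le2[P(s^\circ)-P(r^\circ)]+\frac{6\theta}n\le\gamma .
\]
By \eqref{gap} and \eqref{sandwich}, the ladder neighborhoods contribute at most $\eps/2$ to the limit superior in [\ref{dynamic}.2]. The home neighborhood contributes at most $\eps/2$.\qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

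Anderlini, L., L. Samuelson and D. Terlizzese (2024): ``When is Trust Robust?'' arXiv:2403.12917.

Bacharach, M. and D. Gambetta (2001): ``Trust in Signs,'' in \emph{Trust in Society}, ed.\ K. Cook. Russell Sage Foundation.

Banks, J. and J. Sobel (1987): ``Equilibrium Selection in Signaling Games,'' \emph{Econometrica}, 55, 647--661.

Ben-Porath, E., E. Dekel and B. Lipman (2023): ``Mechanism Design for Acquisition of/Stochastic Evidence,'' working paper.

Carlsson, H. and S. Dasgupta (1997): ``Noise-Proof Equilibria in Two-Action Signaling Games,'' \emph{Journal of Economic Theory}, 77, 432--460.

Cho, I.-K. and D. Kreps (1987): ``Signaling Games and Stable Equilibria,'' \emph{Quarterly Journal of Economics}, 102, 179--221.

Cho, I.-K. and J. Sobel (1990): ``Strategic Stability and Uniqueness in Signaling Games,'' \emph{Journal of Economic Theory}, 50, 381--413.

Frankel, D., S. Morris and A. Pauzner (2003): ``Equilibrium Selection in Global Games with Strategic Complementarities,'' \emph{Journal of Economic Theory}, 108, 1--44.

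Fudenberg, D. and K. He (2026): ``Off-Path Experimentation and Equilibrium Selection,'' arXiv:2612.39646.

Glazer, J. and A. Rubinstein (2004): ``On Optimal Rules of Persuasion,'' \emph{Econometrica}, 72, 1715--1736.

Glazer, J. and A. Rubinstein (2006): ``A Study in the Pragmatics of Persuasion: A Game Theoretical Approach,'' \emph{Theoretical Economics}, 1, 395--410.

Hoshino, T. and T. Ui (2026): ``A Unique Potential Maximizer Need Not Be Robust,'' arXiv:2612.40977.

Kajii, A. and S. Morris (1997): ``The Robustness of Equilibria to Incomplete Information,'' \emph{Econometrica}, 65, 1283--1309.

Kohlberg, E. and J.-F. Mertens (1986): ``On the Strategic Stability of Equilibria,'' \emph{Econometrica}, 54, 1003--1037.

Mailath, G., M. Okuno-Fujiwara and A. Postlewaite (1993): ``Belief-Based Refinements in Signalling Games,'' \emph{Journal of Economic Theory}, 60, 241--276.

Morris, S. (2000): ``Contagion,'' \emph{Review of Economic Studies}, 67, 57--78.

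Morris, S. and T. Ui (2005): ``Generalized Potentials and Robust Sets of Equilibria,'' \emph{Journal of Economic Theory}, 124, 45--78.

Morris, S. and T. Ui (2025): ``Incomplete Information Robustness,'' arXiv:2502.19075.

Oyama, D. and S. Takahashi (2020): ``Generalized Belief Operator and Robustness in Binary-Action Supermodular Games,'' \emph{Econometrica}, 88, 693--726.

P\k{e}ski, M. (2021): ``Fuzzy Conventions,'' arXiv:2108.13474.

Rubinstein, A. (1989): ``The Electronic Mail Game: Strategic Behavior under `Almost Common Knowledge','' \emph{American Economic Review}, 79, 385--391.

Smith, H. (1995): \emph{Monotone Dynamical Systems}. American Mathematical Society.

Spence, M. (1973): ``Job Market Signaling,'' \emph{Quarterly Journal of Economics}, 87, 355--374.

Ui, T. (2001): ``Robust Equilibria of Potential Games,'' \emph{Econometrica}, 69, 1373--1380.

Vohra, R., F. Espinosa and D. Ray (2021): ``A Principal-Agent Relationship with No Advantage to Commitment,'' Bravo Working Paper 2021-003, Brown University.

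von Stengel, B. and D. Koller (1997): ``Team-Maxmin Equilibria,'' \emph{Games and Economic Behavior}, 21, 309--321.

\endgroup
\end{document}
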